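\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[linktocpage,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\mathbb{Z}\llbracket\hbar\rrbracket}
\newcommand{\BSk}{\operatorname{BSk}_\kappa}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Haff}{\dot H_\kappa}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\boldsymbol{e}}
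\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}

\title[The HDHF of a conormal bundle as an induced module]{The higher-dimensional Heegaard Floer homology of a conormal bundle as an induced module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D40; Secondary 20C08.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gao, Reisin-Tzur, Tian and Yuan which identifies the higher-dimensional Heegaard Floer module of a conormal bundle with a braid skein module. Area estimates replace their analysis of holomorphic curves with Morse--Bott corners, and show that the Floer module with universal skein coefficients is free of rank one. We also simplify the proof of their description of Cherednik's inner product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Honda, Tian and Yuan \cite{HTY} proved that the wrapped higher-dimensional Heegaard Floer homology (HDHF) of $\kappa$ cotangent fibers of a surface is the braid skein algebra of Morton and Samuelson \cite{MS}. For the torus this is the double affine Hecke algebra $\ddot H_\kappa$. Reisin-Tzur \cite{RT} computed the module defined by the conormal bundles of $\kappa$ disjoint curves. Gao, Reisin-Tzur, Tian and Yuan \cite{GRTY} then treated a single curve $\alpha$. Their isomorphism counts holomorphic curves with corners on $\alpha$, where the conormal bundle meets the zero section cleanly. Two such corners can collide, so the proof requires compactness and gluing for a degeneration beyond those of Ekholm and Shende \cite{ES}.

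In this paper we prove their theorem without these curves.

Throughout, $\Sigma$ is a closed oriented surface of positive genus, $\alpha\subset\Sigma$ is a homotopically nontrivial simple closed curve, and $\bq$ is a set of $\kappa\geq1$ points of $\Sigma$. The HDHF group $HW(T^*\Sigma,\bq,\alpha,\bp_0)$ of the fibers $T^*_\bq\Sigma$ and the conormal bundle $T^*_\alpha\Sigma$ has coefficients in the skein algebra of the annulus $T^*_\alpha\Sigma$, which is the affine Hecke algebra $\Haff$. A superscript $\varphi$ means that these coefficients are specialized by the trivial character of $\Haff$.

\begin{theorem}[{\cite[Theorem 1.1]{GRTY}}]\label{thm-main}
There is an isomorphism
\[
HW(T^*\Sigma,\bq,\alpha,\bp_0)^\varphi\cong\BSk(\Sigma,\bq,\alpha)\otimes_{\Z[\hbar]}\Zh
\]
of modules, where the algebras $HW(T^*_\bq\Sigma)$ and $\BSk(\Sigma,\bq)\otimes_{\Z[\hbar]}\Zh$ are identified by the map $\cF$ of \cite{HTY}.
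\end{theorem}

We deduce this from a stronger statement, in which the coefficients are not specialized. Let $\ba$ be a set of $\kappa$ points on $\alpha$, and let $\BSk(\Sigma,\bq,\ba)$ be the skein module of braids from $\bq$ to $\ba$.

\begin{theorem}\label{thm-free}
There is an isomorphism
\[
\Theta\colon\BSk(\Sigma,\bq,\ba)\otimes_{\Z[\hbar]}\Zh\to HW(T^*\Sigma,\bq,\alpha,\bp_0)
\]
of $(\BSk(\Sigma,\bq),\Haff)$-bimodules.
\end{theorem}

On the torus we recover the other two results of \cite{GRTY}.

\begin{corollary}[{\cite[Corollary 1.2]{GRTY}}]\label{cor-poly}
The module $HW(T^*T^2,\bq,\alpha,\bp_0)^\varphi$ is isomorphic to $P_\kappa\otimes_{\Z[\hbar]}\Zh$, where $P_\kappa$ is the polynomial representation of $\ddot H_\kappa$.
\end{corollary}

\begin{theorem}[{\cite[Theorem 1.3]{GRTY}}]\label{thm-inner}
Over $\Q(s,c)$, the constant braid $1$ is a basis of $\BSk(T^2,\alpha,\alpha)$. For braids $\gamma,\gamma'$ from $\bq$ to $\alpha$ we have $\gamma'^{-1}\gamma=\langle\gamma,\gamma'\rangle\,1$, where $\langle-,-\rangle$ is Cherednik's inner product on $P_\kappa$.
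\end{theorem}

The idea is to let braids act on one Floer generator $e$, the tuple of constant chords at $\ba$, and to set $\Theta(\beta)=\beta\cdot e$. The algebra $\Haff$ is generated by a rotation along $\alpha$, which is a product of short steps, and by the exchange of two points, which may be placed close together. Their actions on $e$ are therefore computed by curves of small area, and this shows that $\Theta$ is $\Haff$-linear. Surjectivity follows by induction on the length of chords, and injectivity is then formal.

From HDHF we quote only the construction of the products and the theorem of \cite{HTY}, both of which are needed to state Theorem \ref{thm-main}. The additional analysis consists of Stokes' theorem and the monotonicity lemma. We do not use the computation of Floer homology with conormal boundary conditions \cite{APS}.

Several of the ideas are familiar when $\kappa=1$: moving a cotangent fiber \cite{FSS}, using local systems of infinite rank \cite{Abo12}, and obtaining a triangular map from constant solutions \cite{AS}. For $\kappa>1$, modules with coefficients in the skein algebra of a spectral curve are constructed in \cite{HTY2}.

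\vspace{.15in}
\noindent{\em Further directions:}
\begin{itemize}
\item By Theorem \ref{thm-free}, every module induced from $\Haff$ is the Floer homology of $T^*_\alpha\Sigma$ with suitable coefficients. One may look for a Floer description of the intertwiners between such modules.
\item We have not compared $\Theta$ with the map of \cite{GRTY}. Doing so should determine their counts of curves with corners.
\end{itemize}

\section{Braid skein modules}

In this section we write the braid skein module as an induced module. Put $\hbar=s-s^{-1}$. Until Section \ref{sec-poly} the ground ring, on both the skein side and the Floer side, is
\[
R=\Z[s^{\pm1},c^{\pm1}]\otimes_{\Z[\hbar]}\Zh .
\]
It is free over $\Zh$.

\subsection{Braid skein categories}

Fix $\star\in\Sigma\setminus\alpha$. A {\em configuration} is a set of $\kappa$ points of $\Sigma\setminus\{\star\}$. A {\em braid} is a homotopy class of paths of configurations. Braids are composed from left to right.

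\begin{definition}[\cite{MS}]
Let $\cB_\Sigma(\bq,\bq')$ be the $R$-module spanned by the braids from $\bq$ to $\bq'$, subject to:
\begin{enumerate}
\item[(S1)] $\beta_+-\beta_-=\hbar\beta_0$, when the three braids agree outside a ball in which they have a positive crossing, a negative crossing and no crossing;
\item[(S2)] inserting in one strand a small loop around $\star$, oriented as in \cite{MS}, multiplies a braid by $c^2$.
\end{enumerate}
\end{definition}

Thus $\cB_\Sigma(\bq,\bq')=\BSk(\Sigma,\bq,\bq')\otimes_{\Z[\hbar]}\Zh$. Write $N=T^*_\alpha\Sigma$, and define $\cB_N$ in the same way from braids in the annulus $N$, with (S1) as the only relation.

Fix points $\ba=\{a_1,\dots,a_\kappa\}$ in cyclic order on $\alpha=\Sigma\cap N$. Then $\Haff=\cB_N(\ba,\ba)$ is the extended affine Hecke algebra, about which we use two standard facts \cite{Mac}. First, it is generated by $T_1$ and $g^{\pm1}$. Here $T_i$ is the positive half twist of $a_i$ and $a_{i+1}$, and $g$ moves each point along $\alpha$ to the next one. (For $\kappa=1$ there is no $T_1$.) Second, it has a basis indexed by $\Z^\kappa\rtimes S_\kappa$. So each $\cB_N(\bp,\ba)$ is free over $R$, and modulo $\hbar$ it has as a basis the braids taken up to homotopy of the individual strands.

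The character $\varphi\colon\Haff\to R$ is given by
\[
\varphi(T_i)=s,\qquad\varphi(g)=1.
\]
Equivalently, as in \cite{GRTY}, it sends $T_i$ to $s$ and the $\kappa$ standard commuting loops to $s^{1-\kappa},s^{3-\kappa},\dots,s^{\kappa-1}$. We also write $\varphi$ for the corresponding module of rank one.

Identify $N$ with a collar of $\alpha$ in $\Sigma\setminus\{\star\}$, preserving orientations and fixing $\alpha$. This gives a homomorphism $\Haff\to\cB_\Sigma(\ba,\ba)$, which we omit from the notation.

\subsection{Braid skein modules}

\begin{definition}[\cite{GRTY}]
The module $\BSk(\Sigma,\bq,\alpha)$ is spanned over $\Z[s^{\pm1},c^{\pm1}]$ by the braids from $\bq$ whose endpoints are free to move on $\alpha$ while staying distinct. The relations are {\rm(S1)}, {\rm(S2)} and:
\begin{enumerate}
\item[(S3)] appending a positive half twist of two adjacent endpoints multiplies a braid by $s$.
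\end{enumerate}
\end{definition}

For the torus, the next lemma is \cite[Proposition 4.1]{GRTY}.

\begin{lemma}\label{lem-induced}
$\BSk(\Sigma,\bq,\alpha)\otimes_{\Z[\hbar]}\Zh=\cB_\Sigma(\bq,\ba)\otimes_{\Haff}\varphi$. The same holds before extending scalars to $\Zh$.
\end{lemma}

\begin{proof}
The space of configurations in $\alpha$ is connected, and $g$ generates its fundamental group. So a braid from $\bq$ to $\alpha$ is a braid $\beta$ from $\bq$ to $\ba$, modulo $\beta g=\beta$. Relation (S3) reads $\beta T_i=s\beta$.
\end{proof}

\section{The Floer module of the conormal bundle}

In this section we recall the Floer module, compute the products defined by curves of small area, and prove Theorems \ref{thm-main} and \ref{thm-free}. The letter $L$ stands for either of the Lagrangians $\Sigma,N\subset T^*\Sigma$.

\subsection{The Floer homology}

Choose a flat or hyperbolic metric for which $\alpha$ is a geodesic, and let $\phi^t$ be the Hamiltonian flow of $|p|^2/2$. For $t>0$, the intersection points of $\phi^t(T^*_q\Sigma)$ with $T^*_{q'}\Sigma$ correspond to the geodesic arcs from $q$ to $q'$. Those with $N$ correspond to the geodesic arcs from $q$ ending orthogonally on $\alpha$. The one with $\Sigma$ corresponds to the constant arc. We call all these arcs {\em chords}, and we allow them to be constant.

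Since the curvature is nonpositive, these intersections are transverse and of degree $0$, so no potential term is needed in the Hamiltonian. Each homotopy class of paths from $q$ to $q'$, or from $q$ to $\alpha$, contains exactly one chord. Only finitely many of these chords have length below a given bound.

Let $\cA(\bq,\bq')$ be the free $R$-module on the $\kappa$-tuples $\bx$ of chords which join $\bq$ bijectively to $\bq'$. Let
\[
\cM_L(\bq)=\bigoplus_{\by}\by\otimes\cB_L(\by(1),\ba).
\]
Here $\by$ consists of one chord from each point of $\bq$ to $L$, and $\by(1)$ is the corresponding set of $\kappa$ distinct points of $\phi^1(T^*_\bq\Sigma)\cap L$. There are no differentials, for degree reasons.

Let $D$ be a disk with three boundary punctures, and let $t,t'>0$. We consider holomorphic maps $u=(\pi,v)\colon\dot F\to D\times T^*\Sigma$ such that $\pi$ is a $\kappa$-fold branched cover and, over the three sides of $D$, the map $v$ takes values in
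\begin{equation}\label{eq-boundary}
\phi^{t+t'}(T^*_\bq\Sigma),\qquad\phi^{t'}(T^*_{\bq'}\Sigma),\qquad L.
\end{equation}
Using the flow and fiberwise rescaling, we regard the corners of $u$ as tuples of chords: the inputs $\bx,\by$ and the output $\bz$. The boundary of $u$ on $L$ is then a braid $\partial u$ from $\bz(1)$ to $\by(1)$. The product $\cA(\bq,\bq')\otimes\cM_L(\bq')\to\cM_L(\bq)$ is
\begin{equation}\label{eq-product}
\bx\cdot(\by\otimes\gamma)=\sum_{\bz,u}\pm\,c^{2\langle u,\star\rangle}\,\hbar^{\kappa-\chi(\dot F)}\;\bz\otimes(\partial u)\gamma .
\end{equation}
The integer $\langle u,\star\rangle$ counts how often $u$ covers $\star$ \cite[Section 5]{HTY}. It vanishes if $v$ stays in small balls about points of $\Sigma\setminus\{\star\}$. The exponent of $\hbar$ is the number of branch points of $\pi$. An unbranched curve is a union of $\kappa$ triangles, and its sign is the product of their signs. Replacing $L$ by a third tuple of fibers and dropping $\partial u$ defines the composition in $\cA$.

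We use split almost complex structures $j\times J_z$, $z\in D$, with $J_z$ compatible with $\omega$. They are chosen generically for each tuple of Lagrangians, close to a fixed reference family. Thus $v^*\omega\geq0$, and for $t=t'=1$ there is a single constant $C$ such that
\begin{equation}\label{eq-tame}
|dv|^2\leq C\,v^*\omega\quad\text{wherever }|p|\leq1 .
\end{equation}
As usual, continuation maps identify the results of different auxiliary choices, compatibly with all products.

We quote the following two facts.
\begin{enumerate}
\item[(F1)] The products make $\cA$ a category and $\cM_L$ a left $\cA$-module. They do not depend on $t,t'$.
\item[(F2)] The module $\cM_\Sigma(\bq)$ has the single summand $\cB_\Sigma(\bq,\ba)$, so $\bx$ acts on $\cM_\Sigma$ as multiplication by an element $\cF(\bx)\in\cB_\Sigma(\bq,\bq')$. The resulting functor $\cF\colon\cA\to\cB_\Sigma$ is an isomorphism on each algebra $\cA(\bq,\bq)=HW(T^*_\bq\Sigma)$.
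\end{enumerate}

Fact (F2) is \cite[Theorem 1.4]{HTY}. Fact (F1) is the basic structure of wrapped HDHF. See \cite{CHT} and \cite[Section 2.2, Proposition 6.5]{HTY}, together with \cite{Abo10} for the rescaling and \cite[Section 4]{HTY2} for a Lagrangian other than the zero section. The argument is written there for one tuple of fibers, so we recall why this makes no difference. A one-dimensional moduli space of curves over quadrilaterals ends at the two ways of composing, or at a curve with a boundary node on $L$. Each node is matched with a crossing change of $\partial u$ in a family with one branch point fewer \cite{ES}, and the contributions cancel by (S1). This uses the disjointness of the fibers within each tuple, but not the equality of different tuples. The same argument applies to a path of values $(t,t')$. No strips break off along such a path, because the data on the ends change only by the flow and by rescaling. Finally, the tuple of constant chords is an idempotent which acts modulo $\hbar$ as the unit of ordinary wrapped Floer homology. An idempotent operator on a free $R$-module which is the identity modulo $\hbar$ is the identity.

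The algebra $\Haff$ acts on $\cM_N(\bq)$ from the right, commuting with \eqref{eq-product}. By definition,
\begin{equation}\label{eq-HW}
HW(T^*\Sigma,\bq,\alpha,\bp_0)=\cM_N(\bq),\quad
HW(T^*\Sigma,\bq,\alpha,\bp_0)^\varphi=\cM_N(\bq)\otimes_{\Haff}\varphi .
\end{equation}
Compared with \cite{GRTY}, we have moved the base configuration $\bp_0\subset N$ to $\ba$. We also read braids in $N$ in the opposite direction, and orient $N$ so that (S1) keeps its form. Neither change affects $\varphi$.

\subsection{Curves of small area}

Let $|\bx|^2$ be the sum of the squared lengths of the chords of $\bx$. The form $p\,dq$ vanishes on $L$ and has the primitive $t|p|^2/2$ on $\phi^t(T^*_q\Sigma)$. By Stokes' theorem, every curve in \eqref{eq-product} satisfies
\begin{equation}\label{eq-area}
\int_{\dot F}v^*\omega=\frac{|\bx|^2}{2t}+\frac{|\by|^2}{2t'}-\frac{|\bz|^2}{2(t+t')} .
\end{equation}

\begin{lemma}\label{lem-cut}
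Let $\bz$ be a tuple of chords from $\bq$ to $L$. Cut each $z_i$ in the ratio $t:t'$ into chords $x_i$ and $y_i$, and suppose that the cutting points form a configuration. Then there are a braid $\beta$ in $L$ and an integer $k$ such that
\[
\bx\cdot(\by\otimes\gamma)=\pm c^{2k}\,\bz\otimes\beta\gamma+(\text{terms }\bz'\otimes\gamma'\text{ with }|\bz'|<|\bz|).
\]
\end{lemma}

\begin{proof}
Compute the product using $t,t'$. By \eqref{eq-area}, a curve with output $\bz'$ has area $(|\bz|^2-|\bz'|^2)/2(t+t')$. So $|\bz'|<|\bz|$ unless $v$ is locally constant. The chords $x_i,y_i,z_i$ are represented by one point of $T^*\Sigma$, common to the three Lagrangians \eqref{eq-boundary}, and these $\kappa$ points are distinct. Hence the only locally constant curve is the union of the $\kappa$ constant triangles at these points.

A constant triangle has index $0$. An element of the kernel of its linearization is a holomorphic triangle in the tangent space, with boundary on transverse Lagrangian planes. By Stokes' theorem it is constant, hence zero. So the triangle is regular and counts as $\pm1$.
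\end{proof}

For the rest of this subsection $t=t'=1$. If $q\in\Sigma$ is close to $L\cap\Sigma$, let $e_q$ be the shortest chord from $q$ to $L$. It is constant when $q\in L$. We write $\be_\bq$ for a tuple of such chords.

We first settle the signs, which involve only one strand. For $q'\in L\cap\Sigma$ and $q$ near $q'$, let $\varepsilon_L(q,q')$ be the signed number of triangles whose inputs are the short chord from $q$ to $q'$ and $e_{q'}$. Their output is $e_q$, for homotopy reasons. This number is unchanged as we vary $J$ and move $q$ to $q'$. Indeed, a strip breaking off would join homotopic, hence equal, chords and would have zero area. So $\varepsilon_L(q,q')=\pm1$ by Lemma \ref{lem-cut}.

For three nearby points of $\alpha$, associativity gives
\[
\varepsilon_L(q,q')\,\varepsilon_L(q',q'')=m\,\varepsilon_L(q,q''),
\]
where $m$ is the coefficient in the product of the two short chords and does not depend on $L$. Therefore $\varepsilon_N/\varepsilon_\Sigma$ is the parallel transport of a $\{\pm1\}$-local system on $\alpha$. Switching between the two spin structures of $N$ reverses its monodromy. We use the one with trivial monodromy, and choose the signs of the generators $e_q$ for $N$ so that
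\begin{equation}\label{eq-sign}
\varepsilon_N(q,q')=\varepsilon_\Sigma(q,q')\quad\text{for nearby }q,q'\in\alpha .
\end{equation}
This choice is implicit in \cite{GRTY}: with the other spin structure, the Floer side of Theorem \ref{thm-main} would have to be specialized at $g=-1$.

\begin{lemma}\label{lem-confine}
Let $Z\subset(L\cap\Sigma)\setminus\{\star\}$ be finite. Let $\rho>0$ be small, and let $U\subset T^*\Sigma$ be the union of the disjoint balls of radius $4\rho$ about the points of $Z$. There is $\epsilon\in(0,\rho)$ with the following property. Suppose that $0<\delta\leq\epsilon$ and:
\begin{enumerate}
\item all points of $\bq$ and $\bq'$ are within $\epsilon$ of $Z$, and $\bq'\subset L$;
\item in each of $\bq$ and $\bq'$, the points are at least $\delta$ apart;
\item the chords of the generator $\bx\in\cA(\bq,\bq')$ have length at most $\delta$.
\end{enumerate}
Then $v(\dot F)\subset U$ for every curve $u$ with inputs $\bx$ and $\be_{\bq'}$. In particular, its output is $\be_\bq$ and $\langle u,\star\rangle=0$.
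\end{lemma}

\begin{proof}
By \eqref{eq-area} the area of $v$ is at most $\kappa\delta^2/2$. We show that leaving $U$ costs area proportional to $\delta$. The positive constants $C_i$ below are independent of $\epsilon,\delta,\bq,\bq'$ and $u$.

Let $d$ be the distance from $Z$. In $\overline U$, the Lagrangians $\phi^2(T^*_Z\Sigma)$, $\phi^1(T^*_Z\Sigma)$ and $L$ meet pairwise only in $Z$. So for small $\epsilon$, the three boundary conditions \eqref{eq-boundary} stay a fixed distance apart in $\{\rho\leq d\leq4\rho\}$. By (2), two flowed fibers of the same tuple stay a fixed multiple of $\delta$ apart there. Hence a ball of radius $r=C_1\delta$ centered in $\{2\rho\leq d\leq3\rho\}$ meets at most one of the $2\kappa+1$ Lagrangians. In particular it contains no corner.

If the center lies on a nonconstant component of $v$, then $v$ has area at least $C_2r^2$ in the ball. This is the monotonicity lemma \cite{Sik,CEL}. We recall its proof, to show that it is insensitive to the genus and to the dependence of $J$ on the domain. Let $A(\tau)>0$ be the $\omega$-area of $v$ in the concentric ball of radius $\tau\leq r$. For almost every $\tau$, the curve $v$ meets the boundary sphere in loops and in arcs with ends on the Lagrangian. Let $\ell(\tau)$ be their total length. Stokes' theorem, in a Darboux chart where the Lagrangian is linear, gives $A\leq C_3\ell^2$. These charts can be taken from a compact family. The coarea formula and \eqref{eq-tame} give $\ell\leq C_4A'$. So $(\sqrt A)'$ is bounded below by a positive constant, as required.

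Every component of $\dot F$ covers $D$, and so has a corner at a point of $\bq'$, where $d\leq\epsilon$. If it left $U$, it would cross $\{2\rho\leq d\leq3\rho\}$ and pass through the centers of at least $\rho/2r$ disjoint balls as above. Its area would be at least $C_1C_2\rho\delta/2$, which exceeds $\kappa\delta^2/2$ when $\epsilon$ is small.
\end{proof}

\begin{corollary}\label{cor-step}
Let $Z\subset L\cap\Sigma$ be a configuration. Let $\bq$ and $\bq'$ be configurations sufficiently close to $Z$, with $\bq'\subset L$, and let $\bx$ be the tuple of short chords from $q_i$ to $q_i'$. Then
\[
\bx\cdot(\be_{\bq'}\otimes\gamma)=\Big(\prod_i\varepsilon_L(q_i,q_i')\Big)\,\be_\bq\otimes\beta\gamma ,
\]
where $\beta$ is the braid in $L$ with one short strand near each point of $Z$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem-confine} with $\delta=\epsilon$. Each component of a contributing curve lies in a ball containing just one point of $\bq'$. It therefore has degree one over $D$, and is a triangle.
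\end{proof}

\subsection{The isomorphism}

\begin{lemma}\label{lem-category}
The functor $\cF\colon\cA\to\cB_\Sigma$ is an isomorphism of categories.
\end{lemma}

\begin{proof}
By compactness, every path of configurations can be cut into pieces to which Corollary \ref{cor-step} applies with $L=\Sigma$. Each piece lies in the image of $\cF$, so $\cF$ is surjective. Choose $w\in\cA(\bq,\bq')$ and $w'\in\cA(\bq',\bq)$ mapping to mutually inverse braids. Then $w'w=1$ by (F2). If $x\in\cA(\bq,\bq')$ and $\cF(x)=0$, then $xw'=0$ by (F2), and so $x=xw'w=0$.
\end{proof}

We may now let $\cB_\Sigma$ act on $\cM_N$ through $\cF^{-1}$. Put $e=\be_\ba\otimes1\in\cM_N(\ba)$ and define
\[
\Theta\colon\cB_\Sigma(\bq,\ba)\to\cM_N(\bq),\qquad\Theta(\beta)=\beta\cdot e .
\]
By construction $\Theta$ commutes with the left actions.

Let $\beta$ be a path of configurations in $\alpha$, from $\ba'$ to $\ba''$. Cut it into short pieces and apply Corollary \ref{cor-step} to each, for both $L=\Sigma$ and $L=N$. The signs agree by \eqref{eq-sign}, so
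\begin{equation}\label{eq-slide}
\beta\cdot(\be_{\ba''}\otimes\gamma)=\be_{\ba'}\otimes\beta\gamma\quad\text{in }\cM_N(\ba').
\end{equation}

\begin{lemma}\label{lem-linear}
We have $h\cdot e=e\,h$ for all $h\in\Haff$. Hence $\Theta$ is right $\Haff$-linear.
\end{lemma}

\begin{proof}
The two actions commute, so it suffices to treat generators. For $h=g^{\pm1}$ the claim is a case of \eqref{eq-slide}.

Let $h=T_1$. By \eqref{eq-slide} we may slide $\ba$ along $\alpha$. Take $Z=\{a_2,\dots,a_\kappa\}$ in Lemma \ref{lem-confine}, choose an $\epsilon$ that works for both $L$, and slide $a_1$ to distance $\delta=\epsilon$ from $a_2$. Let $\bx\in\cA(\ba,\ba)$ consist of the short chords from $a_1$ to $a_2$ and from $a_2$ to $a_1$, and the constant chords at the other points.

By Lemma \ref{lem-confine}, every curve with inputs $\bx,\be_\ba$ has $\partial u$ in $U\cap L$. This is a union of disks, one containing $a_1,a_2$ and the others containing one point of $\ba$ each. So $\partial u$ is a power of $T_1$. Since $T_1^2=\hbar T_1+1$, we get
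\[
\cF(\bx)=\lambda_\Sigma T_1+\mu_\Sigma,\qquad\bx\cdot e=e\,(\lambda_NT_1+\mu_N),\qquad\lambda_L,\mu_L\in\Zh .
\]
For an unbranched curve, $\partial u$ exchanges $a_1$ and $a_2$. It is then an odd power of $T_1$, which equals $T_1$ modulo $\hbar$. Thus the constant term of $\lambda_L$ is
\[
\varepsilon_L(a_1,a_2)\,\varepsilon_L(a_2,a_1)\prod_{i>2}\varepsilon_L(a_i,a_i)=\pm1,
\]
and by \eqref{eq-sign} it is the same for both $L$. So $\lambda_\Sigma$ is a unit, and $\lambda=\lambda_N/\lambda_\Sigma$ has constant term $1$.

Put $S=2T_1-\hbar$, so that $S^2=\hbar^2+4$. Eliminating $\bx$ gives $S\cdot e=e\,(\lambda S+\nu)$ for some $\nu\in\Zh$. Applying this twice, we find
\[
\hbar^2+4=\lambda^2(\hbar^2+4)+\nu^2+2\lambda\nu S\quad\text{in }\Haff .
\]
As $1$ and $S$ are linearly independent, $\nu=0$ and $\lambda^2=1$. Hence $\lambda=1$ and $S\cdot e=eS$. Since $\cM_N(\ba)$ has no $2$-torsion, $T_1\cdot e=e\,T_1$.
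\end{proof}

\begin{lemma}\label{lem-onto}
The map $\Theta$ is surjective.
\end{lemma}

\begin{proof}
As $\bq$ varies, the images of $\Theta$ form a submodule $\mathcal I\subset\cM_N$, stable under $\Haff$ by Lemma \ref{lem-linear}. Braids are invertible, so it is enough to prove $\mathcal I(\bq)=\cM_N(\bq)$ for one $\bq$. A point of $\Sigma$ lies on only countably many geodesics normal to $\alpha$. We can therefore choose $\bq$ so that no such geodesic contains two of its points.

Let $\bz$ be a tuple of chords from $\bq$ to $N$. By the choice of $\bq$, their endpoints on $\alpha$ form a configuration $\ba'$. Cut the chords in a common ratio, so close to their ends that the cutting points form a configuration $\bq'$ very near $\ba'$. The final segments form the tuple $\be_{\bq'}$.

By \eqref{eq-slide} and stability under $\Haff$, the submodule $\mathcal I$ contains $\be_{\ba'}\otimes\gamma$ for every $\gamma$. By Corollary \ref{cor-step} with $Z=\ba'$, it contains every $\be_{\bq'}\otimes\gamma$. By Lemma \ref{lem-cut}, it contains every $\bz\otimes\gamma$ up to terms $\bz'\otimes\gamma'$ with $|\bz'|<|\bz|$. There are only finitely many such $\bz'$, so induction on $|\bz|$ completes the proof.
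\end{proof}

\begin{lemma}\label{lem-into}
The map $\Theta$ is injective.
\end{lemma}

\begin{proof}
Consider $\Theta\circ\cF\colon\cA(\bq,\ba)\to\cM_N(\bq)$, $\bx\mapsto\bx\cdot e$. Both modules are free over $\Zh$, so it suffices to prove injectivity modulo $\hbar$.

Modulo $\hbar$, the target has the basis $\bz\otimes\gamma$, where $\gamma$ is a tuple of homotopy classes of paths in $N$ joining $\bz(1)$ bijectively to $\ba$. Each class of paths from $q_i$ to $\alpha$ contains one chord, and $\pi_1(N)\to\pi_1(\Sigma)$ is injective. So each generator $\bx$ is homotopic, strand by strand, to the projection of exactly one concatenation $\bz\gamma$. This is a bijection between the two bases.

Only unions of triangles contribute modulo $\hbar$, and a triangle with inputs $x_i$ and a constant chord is a homotopy from $x_i$ to its output followed by its boundary on $N$. So our map is diagonal in these bases. It is surjective by Lemma \ref{lem-onto}. Its diagonal entries are therefore units, and it is injective.
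\end{proof}

\noindent{\em Proof of Theorems \ref{thm-free} and \ref{thm-main}:}
Lemmas \ref{lem-linear}, \ref{lem-onto} and \ref{lem-into} prove Theorem \ref{thm-free}. Now apply $-\otimes_{\Haff}\varphi$ to $\Theta$. By Lemma \ref{lem-induced} and \eqref{eq-HW}, the result is the isomorphism of Theorem \ref{thm-main}.
\qed

\begin{remark}
One may prefer to complete all the modules $\hbar$-adically. The proof applies to that convention too. The only addition is in Lemma \ref{lem-onto}: a map of complete modules which is surjective modulo $\hbar$ is surjective.
\end{remark}

\section{The polynomial representation of \texorpdfstring{$\ddot H_\kappa$}{the DAHA}}\label{sec-poly}

In this section $\Sigma=T^2$, and skein modules are no longer tensored with $\Zh$. Choosing a braid from $\bq$ to $\ba$, we may assume that $\bq=\ba$.

\subsection{The Floer realization}

Morton and Samuelson \cite{MS} identify $\BSk(T^2,\ba)$ with $\ddot H_\kappa$. We follow the conventions of \cite[Section 4]{GRTY}. The generators $Y_i$ are loops along $\alpha$, the generators $X_i$ are loops in the transverse direction, and $g=T_1\cdots T_{\kappa-1}Y_\kappa$. The subalgebra $\Haff$ is generated by the $T_i$ and $Y_i$, and $\varphi(Y_i)=s^{\kappa+1-2i}$. The polynomial representation is, by definition, $P_\kappa=\ddot H_\kappa\otimes_{\Haff}\varphi$.

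\vspace{.1in}
\noindent{\em Proof of Corollary \ref{cor-poly}:}
By Lemma \ref{lem-induced}, $P_\kappa=\BSk(T^2,\ba,\alpha)$. Apply Theorem \ref{thm-main}.
\qed

\subsection{Cherednik's inner product}

We now work over $K=\Q(s,c)$. Recall from \cite{Che,Mac} that $P_\kappa$ has the basis $X^\bb$, $\bb\in\Z^\kappa$, with
\begin{equation}\label{eq-poly}
\begin{gathered}
T_if=s\,\sigma_if+\hbar X_{i+1}\frac{f-\sigma_if}{X_{i+1}-X_i},\\
gX^{\bb}=c^{2b_\kappa}X^{(b_\kappa,b_1,\dots,b_{\kappa-1})},
\end{gathered}
\end{equation}
where $\sigma_i$ exchanges $X_i$ and $X_{i+1}$.

The module $\BSk(T^2,\alpha,\alpha)$ is spanned by braids with both ends free on $\alpha$, and (S3) is imposed at both ends. The proof of Lemma \ref{lem-induced}, applied at each end, identifies it with the quotient $\varphi\otimes_{\Haff}P_\kappa$ of $P_\kappa$ by the relations $hf=\varphi(h)f$. We compute this quotient by separating eigenvalues, as in the construction of Macdonald polynomials \cite{Mac}.

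\begin{proposition}\label{prop-line}
The class of $1$ is a basis of $\varphi\otimes_{\Haff}P_\kappa$.
\end{proposition}

\begin{proof}
The element $\Delta=\sum_i(Y_i-\varphi(Y_i))$ is central in $\Haff$ and kills $1\in P_\kappa$. By \eqref{eq-poly}, $\Haff$ preserves the finite-dimensional space $V_n$ spanned by the $X^\bb$ with all $|b_i|\leq n$, and the matrix entries of $\Delta$ are Laurent polynomials in $s,c$. At $s=1$ we have $Y_iX^\bb=c^{2b_i}X^\bb$. So the determinant of $\Delta$ on $V_n/K1$ specializes to
\[
\prod_{\bb\neq0}\big(c^{2b_1}+\dots+c^{2b_\kappa}-\kappa\big)\neq0 .
\]
Hence $\Delta$ is invertible on $P_\kappa/K1$, and $P_\kappa=K1\oplus\Delta P_\kappa$ as $\Haff$-modules. The first summand is $\varphi$. The second vanishes in the quotient because $\varphi(\Delta)=0$.
\end{proof}

Cherednik's inner product \cite[Proposition 3.3.2]{Che} is linear in its first argument and conjugate linear in its second, where conjugation inverts $s$ and $c$. Every braid acts unitarily, and $\langle1,1\rangle=1$.

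\vspace{.1in}
\noindent{\em Proof of Theorem \ref{thm-inner}:}
The first assertion is Proposition \ref{prop-line}. For a braid $h\in\Haff$, the scalar $\varphi(h)$ is a power of $s$, so
\[
\langle hf,1\rangle=\langle f,\varphi(h)^{-1}1\rangle=\varphi(h)\langle f,1\rangle .
\]
Thus $\langle-,1\rangle$ descends to $\varphi\otimes_{\Haff}P_\kappa$, where it is the coordinate with respect to the basis $1$. Represent $\gamma$ and $\gamma'$ by braids ending at $\ba$. The coordinate of $\gamma'^{-1}\gamma$ is then $\langle\gamma'^{-1}\gamma\cdot1,1\rangle=\langle\gamma\cdot1,\gamma'\cdot1\rangle$.
\qed

\begin{thebibliography}{GRTY25}

\bibitem[Abo10]{Abo10} M. Abouzaid, {\em A geometric criterion for generating the Fukaya category}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 112} (2010), 191--240.

\bibitem[Abo12]{Abo12} M. Abouzaid, {\em Nearby Lagrangians with vanishing Maslov class}, Invent. Math. {\bf 189} (2012), 251--313.

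\bibitem[APS08]{APS} A. Abbondandolo, A. Portaluri and M. Schwarz, {\em The homology of path spaces and Floer homology with conormal boundary conditions}, J. Fixed Point Theory Appl. {\bf 4} (2008), 263--293.

\bibitem[AS06]{AS} A. Abbondandolo and M. Schwarz, {\em On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. {\bf 59} (2006), 254--316.

\bibitem[CEL10]{CEL} K. Cieliebak, T. Ekholm and J. Latschev, {\em Compactness for holomorphic curves with switching Lagrangian boundary conditions}, J. Symplectic Geom. {\bf 8} (2010), 267--298.

\bibitem[Che05]{Che} I. Cherednik, {\em Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. {\bf 319}, Cambridge University Press, 2005.

\bibitem[CHT20]{CHT} V. Colin, K. Honda and Y. Tian, {\em Applications of higher-dimensional Heegaard Floer homology to contact topology}, arXiv:2006.05701.

\bibitem[ES19]{ES} T. Ekholm and V. Shende, {\em Skeins on branes}, arXiv:1901.08027.

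\bibitem[FSS09]{FSS} K. Fukaya, P. Seidel and I. Smith, {\em The symplectic geometry of cotangent bundles from a categorical viewpoint}, Homological mirror symmetry, Lecture Notes in Phys. {\bf 757}, Springer, 2009, 1--26.

\bibitem[GRTY25]{GRTY} Y. Gao, E. Reisin-Tzur, Y. Tian and T. Yuan, {\em Higher-dimensional Heegaard Floer homology and the polynomial representation of double affine Hecke algebras}, arXiv:2511.06436.

\bibitem[HTY26a]{HTY} K. Honda, Y. Tian and T. Yuan, {\em Higher-dimensional Heegaard Floer homology and Hecke algebras}, J. Eur. Math. Soc. {\bf 28} (2026), 1661--1694.

\bibitem[HTY26b]{HTY2} K. Honda, Y. Tian and T. Yuan, {\em Higher-dimensional Heegaard Floer homology and spectral networks}, arXiv:2601.15923.

\bibitem[Mac03]{Mac} I. G. Macdonald, {\em Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Math. {\bf 157}, Cambridge University Press, 2003.

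\bibitem[MS21]{MS} H. Morton and P. Samuelson, {\em DAHAs and skein theory}, Comm. Math. Phys. {\bf 385} (2021), 1655--1693.

\bibitem[Rei23]{RT} E. Reisin-Tzur, {\em A Floer-theoretic interpretation of the polynomial representation of the double affine Hecke algebra}, arXiv:2309.07824.

\bibitem[Sik94]{Sik} J.-C. Sikorav, {\em Some properties of holomorphic curves in almost complex manifolds}, Holomorphic curves in symplectic geometry, Progr. Math. {\bf 117}, Birkh\"auser, 1994, 165--189.

\end{thebibliography}

\end{document}
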